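\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,array,hyperref}
\usepackage[margin=28mm]{geometry}

\newcommand{\F}{\mathbb{F}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\GamL}{\Gamma\mathrm{L}}
\newcommand{\PGamL}{\mathrm{P}\Gamma\mathrm{L}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{problem}{Problem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{remk}{Remark}

\begin{document}

\title{Transitive parallelisms of finite projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

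\begin{abstract}
A parallelism of a finite projective space is a partition of its lines into spreads, and it is transitive if some collineation group permutes the spreads transitively. In 1998, Penttila and Williams constructed transitive parallelisms of $\PG(3,q)$ for all $q \equiv 2 \pmod 3$. White later showed that this congruence is necessary when the transitive group is cyclic. For arbitrary groups, the case $q=4$ was excluded in 2013 by a computer search.

We prove that in every characteristic other than $3$, the space $\PG(3,q)$ has a transitive parallelism if and only if $q \equiv 2 \pmod 3$. We obtain the same conclusion for $q=3^f$, provided $f$ is coprime to $q^2+q+1$, so the first undecided value is $q=3^{13}$. The main ingredient is a fixed point theorem valid in all dimensions: if $r$ is a prime divisor of $q-1$, then every $r$-group of automorphisms of a parallelism of $\PG(n-1,q)$ fixes a spread.
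\end{abstract}


\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{s:intro}

Let $n \geqs 4$ be an integer and let $q=p^f$, where $p$ is a prime. A \emph{spread} of the projective space $\PG(n-1,q)$ is a set of lines that partitions the set of points, and a \emph{parallelism} (or \emph{packing}) is a set $\Pi$ of spreads that partitions the set of lines. Spreads exist only when $n$ is even. We write $\Aut(\Pi)$ for the stabilizer of $\Pi$ in the collineation group $\PGamL_n(q)$. The parallelism is \emph{transitive} if $\Aut(\Pi)$ acts transitively on the spreads in $\Pi$, and it is \emph{cyclic} if some cyclic subgroup of $\Aut(\Pi)$ does so.

The oldest examples are the parallelisms of $\PG(3,2)$, which are cyclic and give solutions to Kirkman's schoolgirl problem. Denniston \cite{Den72} and Beutelspacher \cite{Beu} proved that $\PG(3,q)$ has a parallelism for every $q$. We refer to Johnson's book \cite{JBook} for a general account of the subject and its connections with translation planes. Transitive examples are much harder to find, and this leads to the following question.

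\begin{problem}
For which prime powers $q$ does $\PG(3,q)$ have a transitive parallelism?
\end{problem}

Denniston \cite{Den73} found cyclic parallelisms of $\PG(3,8)$ in 1973, and Prince \cite{Prince} determined the cyclic parallelisms of $\PG(3,5)$. Penttila and Williams \cite{PW} then constructed cyclic parallelisms of $\PG(3,q)$ for every $q \equiv 2 \pmod 3$. In the other direction, White \cite{White} proved that $\PG(n-1,q)$ has no cyclic parallelism if $\gcd(n-1,q-1)>1$, or if $n=4$ and $p=3$. So the cyclic version of the problem is completely solved.

Less is known for arbitrary transitive groups. Johnson and Montinaro \cite{JM} obtained strong restrictions on the groups that can arise, but a transitive group of degree $q^2+q+1$ need not have a transitive cyclic subgroup. In 2013, Topalova and Zhelezova \cite{TZ} showed that $\PG(3,4)$ has no transitive parallelism, by enumerating with a computer all the parallelisms that admit an automorphism of order $7$. As far as we are aware, this is the only value $q \equiv 1 \pmod 3$ for which the problem has been solved.

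Our main result solves the problem in every characteristic $p \ne 3$. It also covers characteristic $3$ under a coprimality condition.

\begin{theorem}\label{t:main}
Let $q=p^f$ and assume that $p \ne 3$ or $\gcd(f,q^2+q+1)=1$. Then $\PG(3,q)$ has a transitive parallelism if and only if $q \equiv 2 \pmod 3$.
\end{theorem}

For groups of projectivities, no condition on $q$ is needed.

\begin{theorem}\label{t:linear}
Let $q$ be any prime power. Then $\PG(3,q)$ has a parallelism admitting a transitive subgroup of $\PGL_4(q)$ if and only if $q \equiv 2 \pmod 3$.
\end{theorem}

The case $q \equiv 1 \pmod 3$ of both theorems follows from the next result. It holds in all dimensions and involves no transitivity hypothesis.

\begin{theorem}\label{t:sylow}
Let $\Pi$ be a parallelism of $\PG(n-1,q)$ and let $r$ be a prime divisor of $q-1$. Then every $r$-subgroup of $\Aut(\Pi)$ fixes a spread in $\Pi$.
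\end{theorem}

As a consequence, White's necessary condition extends from cyclic groups to all transitive groups.

\begin{corollary}\label{c:gcd}
Let $\Pi$ be a parallelism of $\PG(n-1,q)$. Then the greatest common divisor of the lengths of the orbits of $\Aut(\Pi)$ on $\Pi$ is coprime to $q-1$. In particular, if $\Pi$ is transitive then $\gcd(n-1,q-1)=1$.
\end{corollary}

\begin{remk}\label{r:gap}
Theorem \ref{t:main} falls short of a complete solution, since it says nothing about $q=3^f$ when $f$ and $q^2+q+1$ have a common prime divisor $r$. Such a prime satisfies $r \equiv 1 \pmod 3$ by Lemma \ref{l:arith}. If $f \leqs 12$, this forces $r=f=7$, which is impossible because $3^7 \equiv 3 \pmod 7$. So the problem is solved for all
\[
q<3^{13}=1594323.
\]
For $q=3^{13}$ we can take $r=13$. In Remark \ref{r:limit} we explain why our argument does not apply to these values.
\end{remk}

\begin{remk}\label{r:credit}
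Let us indicate how the proof relates to earlier work.
\begin{itemize}
\item[(a)] The existence statements in Theorems \ref{t:main} and \ref{t:linear} are due to Penttila and Williams \cite{PW}. Our contribution is to nonexistence.
\item[(b)] The proof of Theorem \ref{t:sylow} is elementary and uses no classification results. For $(n,q)=(4,4)$, it gives a proof without computation of the nonexistence result in \cite{TZ} mentioned above.
\item[(c)] In characteristic $3$ we reduce to the cyclic case. The reduction (Proposition \ref{p:cyclic}) is closely related to the group-theoretic analysis in \cite{JM}, but we derive it directly from the known maximal subgroups of $\SL_3(q)$ and $\SL_4(q)$. The cyclic case itself (Proposition \ref{p:white}) is White's theorem \cite{White}, and we include a short proof for completeness.
\end{itemize}
\end{remk}

We close the introduction with an outline of the argument. If a collineation $g \in \Aut(\Pi)$ fixes a point $P$, then the number of spreads fixed by $g$ equals the number of fixed lines through $P$. So the latter number does not depend on the choice of fixed point. In Section \ref{s:fix} we use this to show that the eigenspaces of a diagonalizable automorphism all have the same dimension. On the other hand, we show that an $r$-group fixing no spread would contain a central diagonalizable element whose eigenspaces cannot all have the same dimension. This proves Theorem \ref{t:sylow}.

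In Section \ref{s:red} we take $n=4$ and $q \not\equiv 1 \pmod 3$. A transitive group has order divisible by $q^2+q+1$, and very few maximal subgroups of $\SL_4(q)$ have this property. Under the coprimality hypothesis, this produces a Singer cycle of a plane inside $\Aut(\Pi)$. Finally, in Section \ref{s:proof} we rule out such a Singer cycle in characteristic $3$ and complete the proofs of Theorems \ref{t:main} and \ref{t:linear}.

\section{Preliminaries}\label{s:prel}

Throughout, $V$ is an $n$-dimensional vector space over $\F_q$, and the points and lines of $\PG(n-1,q)$ are the subspaces of $V$ of dimension $1$ and $2$. For $m \geqs 0$ we set
\[
[m]=\frac{q^m-1}{q-1},
\]
which is the number of points in an $m$-dimensional subspace. Note that
\begin{equation}\label{e:cong}
[m] \equiv m \pmod r \quad \mbox{for every divisor $r$ of $q-1$.}
\end{equation}

\subsection{Parallelisms}\label{ss:par}

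\begin{lem}\label{l:local}
Let $\Pi$ be a parallelism of $\PG(n-1,q)$ and let $H \leqs \Aut(\Pi)$.
\begin{itemize}
\item[{\rm (i)}] We have $|\Pi|=[n-1]$.
\item[{\rm (ii)}] If $H$ fixes a point $P$, then the actions of $H$ on $\Pi$ and on the set of lines through $P$ are equivalent.
\item[{\rm (iii)}] If $H$ fixes a line, then $H$ fixes a spread in $\Pi$.
\end{itemize}
\end{lem}

\begin{proof}
The map sending a line to the unique spread in $\Pi$ that contains it is $H$-equivariant, and this gives (iii). Each spread has exactly one line through a given point $P$. So the map restricts to a bijection from the set of $[n-1]$ lines through $P$ onto $\Pi$, and (i) and (ii) follow.
\end{proof}

We will use the following existence theorem.

\begin{thm}[Penttila and Williams \cite{PW}]\label{t:PW}
If $q \equiv 2 \pmod 3$, then $\PG(3,q)$ has a parallelism whose spreads are permuted transitively by a cyclic subgroup of $\PGL_4(q)$ of order $q^2+q+1$.
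\end{thm}

\subsection{Semilinear groups}\label{ss:semi}

For $g \in \GamL(V)$, let $\sigma_g \in \Aut(\F_q)$ be the associated field automorphism, so that $g(av)=\sigma_g(a)g(v)$ for all $a \in \F_q$ and $v \in V$. The next lemma is a standard form of Galois descent.

\begin{lem}\label{l:descent}
Let $H \leqs \GamL(V)$ with $H \cap \GL(V)=1$. Then $V$ is spanned by the vectors fixed by $H$.
\end{lem}

\begin{proof}
Let $\varphi:V \to \F_q$ be a linear map that vanishes on every fixed vector, and let $v \in V$. For each $a \in \F_q$, the vector $\sum_{g \in H} g(av)$ is fixed by $H$, so
\[
\sum_{g \in H} \sigma_g(a)\,\varphi(g(v))=0.
\]
The automorphisms $\sigma_g$ with $g \in H$ are distinct, so they are linearly independent by Dedekind's lemma. Taking the coefficient of $\sigma_1$, we get $\varphi(v)=0$. Hence $\varphi=0$, as required.
\end{proof}

\subsection{Subgroup structure}\label{ss:sub}

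From now on we write
\[
\theta=q^2+q+1.
\]

\begin{lem}\label{l:arith}
Suppose $q \not\equiv 1 \pmod 3$. Then every prime divisor $r$ of $\theta$ satisfies $r \equiv 1 \pmod 3$, and $\theta$ is coprime to $30q(q^4-1)$.
\end{lem}

\begin{proof}
We have $q^3 \equiv 1 \pmod r$. If $q \equiv 1 \pmod r$, then $\theta \equiv 3 \pmod r$ and so $r=3$, contrary to our hypothesis. Therefore $q$ has order $3$ modulo $r$, and both claims follow.
\end{proof}

The maximal subgroups of $\SL_3(q)$ and $\SL_4(q)$ are listed in \cite[Tables 8.3, 8.4, 8.8 and 8.9]{BHR}. We only need the following summary.

\begin{thm}[\cite{BHR}]\label{t:max}
Let $M$ be a maximal subgroup of $\SL_d(q)$, where $d \in \{3,4\}$. Then one of the following holds:
\begin{itemize}
\item[{\rm (i)}] $d=4$ and $M$ is the stabilizer of a subspace of dimension $1$ or $3$.
\item[{\rm (ii)}] $d=3$ and $M$ has a cyclic normal subgroup of order $\theta$ and index $3$.
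\item[{\rm (iii)}] $M$ has one of the types in Table \ref{tab:max}.
\end{itemize}
In {\rm (iii)}, the order of $M$ agrees with the order of the group naming its type, up to powers of primes dividing $6(q-1)$.
\end{thm}

\begin{table}[h]
\[
\begin{array}{lll} \hline
d=3 & d=4 & b(M) \\ \hline
q^2{:}\GL_2(q) & q^4{:}(\GL_2(q) \times \GL_2(q)) & 1 \\
\GL_1(q) \wr S_3 & \GL_1(q) \wr S_4,\; \GL_2(q) \wr S_2,\; \GL_2(q^2) & 1 \\
\mathrm{SO}_3(q) & \mathrm{Sp}_4(q),\; \mathrm{SO}_4^{\pm}(q) & 1 \\
3^{1+2}{:}Q_8,\; A_6 & 2^4.A_6,\; \mathrm{PSU}_4(2) & 1 \\
\PSL_2(7) & A_7 & 7 \\
\SL_3(q_0) & \SL_4(q_0) & q_0^2+q_0+1 \quad (q=q_0^k,\ k \geqs 2) \\
\mathrm{SU}_3(q_0) & \mathrm{SU}_4(q_0) & q_0^2-q_0+1 \quad (q=q_0^2) \\ \hline
\end{array}
\]
\caption{The subgroups in Theorem \ref{t:max}(iii)}
\label{tab:max}
\end{table}

\begin{lem}\label{l:small}
Suppose $q>2$ and $q \not\equiv 1 \pmod 3$. If $M$ is as in Theorem \ref{t:max}{\rm (iii)}, then $\theta$ does not divide $|M|$.
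\end{lem}

\begin{proof}
By the order formulae for the groups in Table \ref{tab:max}, the largest divisor of $|M|$ coprime to $30q(q^4-1)$ divides the integer $b(M)$ in the final column. For the last two rows, we use the fact that $q_0^4-1$ divides $q^4-1$. Since $\theta \geqs 13$, we have $b(M)<\theta$ in every case. Now apply Lemma \ref{l:arith}.
\end{proof}

\section{Fixed spreads}\label{s:fix}

In this section we prove Theorem \ref{t:sylow} and Corollary \ref{c:gcd}. Let $\Pi$ be a parallelism of $\PG(n-1,q)$.

\subsection{Diagonalizable automorphisms}\label{ss:diag}

\begin{prop}\label{p:eigen}
Suppose $z \in \GL(V)$ is diagonalizable over $\F_q$ and preserves $\Pi$. Then all the eigenspaces of $z$ have the same dimension.
\end{prop}

\begin{proof}
Let $V_1,\ldots,V_s$ be the eigenspaces of $z$ and set $n_i=\dim V_i \geqs 1$. Choose a point $P$ in $V_i$. The lines through $P$ fixed by $z$ correspond to the $1$-dimensional subspaces of $V/P$ fixed by $z$. The map induced by $z$ on $V/P$ is diagonalizable, with eigenvalue multiplicities $n_i-1$ and $n_j$ for $j \ne i$. So the number of fixed lines through $P$ is
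\[
[n_i-1]+\sum_{j \ne i}[n_j]=\sum_{j=1}^{s}[n_j]-q^{n_i-1}.
\]
By Lemma \ref{l:local}(ii), this is the number of spreads in $\Pi$ fixed by $z$, which does not depend on $i$. Therefore $n_1=\cdots=n_s$.
\end{proof}

\subsection{Subgroups of prime power order}\label{ss:sylow}

\begin{proof}[Proof of Theorem \ref{t:sylow}]
Let $R$ be an $r$-subgroup of $\Aut(\Pi)$ and suppose that $R$ fixes no spread in $\Pi$. Then $r$ divides $|\Pi|=[n-1]$, so \eqref{e:cong} gives
\begin{equation}\label{e:n}
n \equiv 1 \pmod r.
\end{equation}
The number of points is $[n] \equiv 1 \pmod r$, so $R$ fixes a point $P=\langle e \rangle$. By Lemma \ref{l:local}(iii), $R$ fixes no line. Hence $P$ is the only point fixed by $R$.

Each element of $R$ is induced by a unique element of $\GamL(V)$ that fixes the vector $e$. These elements form a group isomorphic to $R$, and we identify $R$ with this subgroup of $\GamL(V)$. Set $R_0=R \cap \GL(V)$. If $R_0=1$, then Lemma \ref{l:descent} implies that $R$ fixes at least $n$ points, which is false. So $R_0$ is a nontrivial normal subgroup of the $r$-group $R$, and we can choose an element
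\[
z \in R_0 \cap Z(R)
\]
of order $r$. Since $r$ divides $q-1$, the field $\F_q$ contains the group $\mu_r$ of all $r$-th roots of unity, and $z$ is diagonalizable over $\F_q$. As $z \ne 1$, it has an eigenvalue $\zeta \in \mu_r$ with $\zeta \ne 1$. Let $U$ be the corresponding eigenspace.

We claim that $U$ is $R$-invariant. Let $g \in R$. The order of $\sigma_g$ is a power of $r$, while $|\Aut(\mu_r)|=r-1$, so $\sigma_g(\zeta)=\zeta$. For $u \in U$ we get
\[
z(g(u))=g(z(u))=g(\zeta u)=\zeta g(u),
\]
which proves the claim.

Since $z(e)=e$, the point $P$ does not lie in $U$. So $R$ has no fixed points among the $[\dim U]$ points of $U$, and \eqref{e:cong} implies that $r$ divides $\dim U$. By Proposition \ref{p:eigen}, $\dim U$ divides $n$. Therefore $r$ divides $n$, which contradicts \eqref{e:n}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:gcd}]
Let $r$ be a prime divisor of $q-1$. By Theorem \ref{t:sylow}, the stabilizer of some spread contains a Sylow $r$-subgroup of $\Aut(\Pi)$. The orbit of this spread has length coprime to $r$, and the first statement follows. If $\Pi$ is transitive, then $[n-1]$ is coprime to $q-1$. By \eqref{e:cong}, this means that $\gcd(n-1,q-1)=1$.
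\end{proof}

\section{Reduction to cyclic groups}\label{s:red}

For the remainder of the paper we take $n=4$. In this section we assume that $q \not\equiv 1 \pmod 3$.

Set $F=\F_{q^3}$ and let $C$ be the subgroup of $F^{\times}$ of order $\theta$. By Lemma \ref{l:arith}, we have
\begin{equation}\label{e:split}
F^{\times}=\F_q^{\times} \times C.
\end{equation}
The group $C$ acts on the $4$-dimensional $\F_q$-space $\F_q \oplus F$ by
\begin{equation}\label{e:action}
c:(a,x) \mapsto (a,cx).
\end{equation}
It fixes the point $P=\langle (1,0) \rangle$, and \eqref{e:split} shows that it acts regularly on the lines through $P$.

\begin{lem}\label{l:element}
Every subgroup of $\SL_4(q)$ whose order is divisible by $\theta$ contains an element of order $\theta$.
\end{lem}

\begin{proof}
Let $L$ be such a subgroup. If $q=2$ then $\theta=7$ and we apply Cauchy's theorem, so assume $q>2$. The maps in \eqref{e:action} have determinant $1$, since $\theta$ is coprime to $q-1$. So we may also assume that $L \ne \SL_4(q)$.

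By Theorem \ref{t:max} and Lemma \ref{l:small}, $L$ stabilizes a subspace of dimension $1$ or $3$. The action of $L$ on the corresponding $3$-dimensional quotient or subspace gives a homomorphism
\[
\rho:L \to \PGL_3(q) \cong \SL_3(q),
\]
where the isomorphism holds because $\gcd(3,q-1)=1$. Every prime divisor of $|\ker \rho|$ divides $q(q-1)$, so $\theta$ divides $|\rho(L)|$.

Applying Theorem \ref{t:max} and Lemma \ref{l:small} again, we see that either $\rho(L) \cong \SL_3(q)$, or $\rho(L)$ lies in a group with a cyclic normal subgroup of order $\theta$ and index $3$. In the second case $\rho(L)$ contains this cyclic subgroup, since $3$ does not divide $\theta$. So in both cases $\rho(L)$ has an element of order $\theta$. A suitable power of a preimage of this element has order $\theta$ in $L$.
\end{proof}

\begin{prop}\label{p:cyclic}
Let $\Pi$ be a parallelism of $\PG(3,q)$, where $q \not\equiv 1 \pmod 3$, and let $G \leqs \Aut(\Pi)$ be transitive on $\Pi$. Assume that $[G:G \cap \PGL_4(q)]$ is coprime to $\theta$. Then we can identify $V$ with $\F_q \oplus F$ in such a way that $G$ contains $C$, acting as in \eqref{e:action}. Moreover, $C$ acts regularly on $\Pi$.
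\end{prop}

\begin{proof}
By transitivity, $\theta$ divides $|G|$. The index of $\PSL_4(q)$ in $\PGL_4(q)$ divides $4$ and $\theta$ is odd, so $\theta$ divides $|G \cap \PSL_4(q)|$. By Lemma \ref{l:element}, the preimage of $G \cap \PSL_4(q)$ in $\SL_4(q)$ contains an element $g$ of order $\theta$.

Since $\theta$ is coprime to $q$, the element $g$ is semisimple. Its eigenvalues lie in $C$, and by \eqref{e:split} each eigenvalue other than $1$ has degree $3$ over $\F_q$. As $\dim V=4$, it follows that $V$ is the direct sum of a trivial $1$-dimensional module for $\langle g \rangle$ and a faithful irreducible $3$-dimensional module. We may identify the latter with $F$, so that $g$ acts on it as multiplication by a generator of $C$. This proves the first claim, and the second follows from Lemma \ref{l:local}(ii).
\end{proof}

\section{Proof of Theorems \ref{t:main} and \ref{t:linear}}\label{s:proof}

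\subsection{Characteristic three}\label{ss:three}

We keep the notation of Section \ref{s:red}.

\begin{prop}[White \cite{White}]\label{p:white}
Suppose $q \not\equiv 1 \pmod 3$ and $\Pi$ is a parallelism of $\PG(3,q)$ that is invariant under the action of $C$ in \eqref{e:action}. Then $p \ne 3$.
\end{prop}

\begin{proof}
Let $\kappa:F^{\times} \to C$ be the projection given by \eqref{e:split}, and let $T$ be the kernel of the trace map $\Tr:F \to \F_q$. Set $D=C \cap T$. The product of all the elements of $C$ is $1$, since $|C|$ is odd. The set $D$ is invariant under $x \mapsto x^q$, so the product of its elements lies in $C \cap \F_q^{\times}=1$. Therefore
\begin{equation}\label{e:products}
\prod_{c \in C}c=\prod_{c \in D}c=\prod_{c \in C \setminus D}c=1.
\end{equation}

We regard $0 \oplus F$ as the plane at infinity and identify its points with the elements of $C$. Then $D$ is a line at infinity. We identify each affine point $\langle (1,x) \rangle$ with $x \in F$. The set of affine points on a line not at infinity can be written uniquely in the form $cY$, where $c \in C$ is the point at infinity on the line and $Y=y+\F_q$ is an additive coset of $\F_q$ in $F$. So the orbits of $C$ on these lines are regular, and they are indexed by the $q^2$ cosets $Y$.

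Let $\Sigma \in \Pi$ be the spread containing $D$. Any two lines at infinity meet, so the other $q^2$ lines in $\Sigma$ are not at infinity. By Lemma \ref{l:local}(ii), $C$ acts regularly on $\Pi$, so $\Sigma$ contains exactly one line from each $C$-orbit. Thus for each coset $Y$ there is a unique $c_Y \in C$ such that the line $c_YY$ belongs to $\Sigma$. Since $\Sigma$ is a spread, the following hold:
\begin{itemize}
\item[(a)] The map $Y \mapsto c_Y$ is a bijection from the set of cosets onto $C \setminus D$.
\item[(b)] The sets $c_YY$ partition $F$.
\end{itemize}
Write $c_0$ for the element $c_Y$ with $Y=\F_q$.

We now evaluate the product of $\kappa(x)$ over all $x \in F^{\times}$ in two ways. By \eqref{e:split} and \eqref{e:products}, it equals $1$. On the other hand, we can group the factors according to (b). The nonzero elements of $c_0\F_q$ contribute $c_0^{q-1}$. For $Y=y+\F_q \ne \F_q$, we have
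\[
\prod_{t \in \F_q}(y+t)=y^q-y,
\]
so the elements of $c_YY$ contribute $c_Y^q\,\kappa(y^q-y)$. The map $y+\F_q \mapsto y^q-y$ is an injective $\F_q$-linear map from $F/\F_q$ to $T$, and it is bijective because both spaces have dimension $2$. Using (a) and \eqref{e:products}, we obtain
\[
1=c_0^{-1}\Big(\prod_{Y}c_Y\Big)^{q}\prod_{x \in T \setminus \{0\}}\kappa(x)
=c_0^{-1}\Big(\prod_{c \in C \setminus D}c\Big)^{q}\Big(\prod_{c \in D}c\Big)^{q-1}=c_0^{-1}.
\]
Hence $c_0=1$, and (a) implies that $1 \not\in D$. This means that $\Tr(1)=3$ is nonzero in $\F_q$, so $p \ne 3$.
\end{proof}

\subsection{Completing the proof}\label{ss:complete}

\begin{proof}[Proof of Theorems \ref{t:main} and \ref{t:linear}]
If $q \equiv 2 \pmod 3$, then Theorem \ref{t:PW} provides the required parallelism.

Conversely, let $\Pi$ be a parallelism of $\PG(3,q)$ and suppose $G \leqs \Aut(\Pi)$ is transitive on $\Pi$. By Corollary \ref{c:gcd}, we have $q \not\equiv 1 \pmod 3$, so it remains to exclude $p=3$.

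Suppose $p=3$ and set $m=[G:G \cap \PGL_4(q)]$. In the setting of Theorem \ref{t:linear}, we may take $m=1$. In the setting of Theorem \ref{t:main}, $m$ divides $f$ and $f$ is coprime to $\theta$. So in both cases Proposition \ref{p:cyclic} applies, and $\Pi$ is invariant under $C$. This contradicts Proposition \ref{p:white}.
\end{proof}

\begin{rem}\label{r:limit}
Suppose $q=3^f$ and $r$ is a prime dividing both $f$ and $\theta$. Let $\sigma$ be an automorphism of $F$ of order $r$ and let $c$ be a generator of $C$. Then $\langle c^r \rangle$ and the semilinear map
\[
(a,x) \mapsto (\sigma(a),c\,\sigma(x))
\]
generate a group of order $\theta$ that acts regularly on the lines through $P$ and does not contain $C$. This group permutes the cosets $Y$ nontrivially. So a spread in an invariant parallelism need not contain exactly one line for each coset, and the product in the proof of Proposition \ref{p:white} is no longer determined. We do not know whether such a group can preserve a parallelism.
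\end{rem}

\begin{thebibliography}{99}

\bibitem{Beu}
A. Beutelspacher, \emph{On parallelisms in finite projective spaces}, Geom. Dedicata \textbf{3} (1974), 35--40.

\bibitem{BHR}
J.N. Bray, D.F. Holt and C.M. Roney-Dougal, \emph{The maximal subgroups of the low-dimensional finite classical groups}, London Math. Soc. Lecture Note Series, vol. 407, Cambridge University Press, 2013.

\bibitem{Den72}
R.H.F. Denniston, \emph{Some packings of projective spaces}, Atti Accad. Naz. Lincei Rend. Cl. Sci. Fis. Mat. Natur. (8) \textbf{52} (1972), 36--40.

\bibitem{Den73}
R.H.F. Denniston, \emph{Cyclic packings of the projective space of order $8$}, Atti Accad. Naz. Lincei Rend. Cl. Sci. Fis. Mat. Natur. (8) \textbf{54} (1973), 373--377.

\bibitem{JBook}
N.L. Johnson, \emph{Combinatorics of spreads and parallelisms}, CRC Press, Boca Raton, 2010.

\bibitem{JM}
N.L. Johnson and A. Montinaro, \emph{The transitive $t$-parallelisms of a finite projective space}, Adv. Geom. \textbf{12} (2012), 401--429.

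\bibitem{PW}
T. Penttila and B. Williams, \emph{Regular packings of $\PG(3,q)$}, European J. Combin. \textbf{19} (1998), 713--720.

\bibitem{Prince}
A.R. Prince, \emph{The cyclic parallelisms of $\PG(3,5)$}, European J. Combin. \textbf{19} (1998), 613--616.

\bibitem{TZ}
S. Topalova and S. Zhelezova, \emph{On transitive parallelisms of $\PG(3,4)$}, Appl. Algebra Engrg. Comm. Comput. \textbf{24} (2013), 159--164.

\bibitem{White}
C.T. White, \emph{Two cyclic arrangement problems in finite projective geometry: parallelisms and two-intersection sets}, PhD thesis, California Institute of Technology, 2002.

\end{thebibliography}

\end{document}
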